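\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{utver}[theor]{{\sc Proposition}}
\newtheorem{sledst}[theor]{{\sc Corollary}}
\newtheorem{lemma}[theor]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{{\sc Definition}}
\newtheorem{exa}[theor]{{\sc Example}}
\newtheorem{rem}[theor]{{\sc Remark}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wid}{width}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\par$\vartriangleleft$ }{ $\vartriangleright$\par\medskip}

\begin{document}

\title{The Least Number of Real Roots of a Sparse System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
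We construct a signed mixed volume, an integer attached to certain tuples of lattice sets. It counts, with signs, the real roots of a generic real polynomial system with these supports. The count depends neither on the coefficients nor on their signs.

We use it to find how many real roots the supports alone can force. In $n$ variables and for mixed volume at most $V$, the answer is $V^{(n-1)/(n+1)}$, up to a factor depending on $n$. When $n$ is allowed to grow, there are Newton polytopes for which at least $V/(4\log_2V)$ of the $V$ roots of every nondegenerate real system are real.
\end{abstract}

\section*{Introduction}

By the theorem of Kushnirenko and Bernstein (1975), a generic system of $n$ Laurent polynomials with supports $A=(A_1,\ldots,A_n)$ has $\MV(A)$ roots in the complex torus, where $\MV$ is the mixed volume. If the coefficients are real, the number of real roots depends on them. Its maximum is the subject of fewnomial theory. For its minimum $R(A)$, complex conjugation gives $R(A)\geqslant1$ when $\MV(A)$ is odd. Whether such parity bounds are sharp is one of the basic questions of Sottile's survey \cite{So}.

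The parity bound is sharp for dense systems, and in the multihomogeneous cases settled by Ranestad, Seigal and Wang \cite{RSW}. Larger lower bounds come from the topological degree, but they restrict the coefficients. Soprunova and Sottile \cite{SoSo} consider Wronski systems, and Bihan \cite{Bi} fixes the oriented matroid of the coefficient matrix. We know of no earlier example with $R(A)\geqslant2$.

We show that the supports can force a very large number of real roots, and we find the exact order of this number (Theorem \ref{main}):
$$
\max\{R(A)\mid A_i\subset\Z^n,\ \MV(A)\leqslant V\}\ \asymp\ V^{\frac{n-1}{n+1}}.
$$
For polynomials of degree at most $d$, the exact order is $d^{\,n(n-1)/(n+1)}$. In growing dimension, $V/(4\log_2V)$ real roots can be forced, even if every lattice point of the Newton polytopes is allowed as an exponent. For comparison, the random dense systems of Shub and Smale \cite{ShSm} have $\sqrt V$ real roots on average, and Rojas \cite{Ro} proposed a square root law for sparse systems. For $n\geqslant4$, no choice of densities for the coefficients gives such a law for all supports.

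The lower bounds come from a new invariant, the {\it signed mixed volume} (Definition \ref{smv}). The mixed volume is the sum of $|\det|$ over the intersection points of tropical hypersurfaces. Arkhipova and Esterov \cite{AE} found that, for {\it 2-developed} supports, the sum of an $\F_2$-valued determinant over these points is invariant as well. They suggested that the resulting signs could be of use in real algebraic geometry. We take their condition, add a condition on the parities of the exponents, and sum $\sign\det$ over the points of odd multiplicity. The result equals a signed count of the real roots of every generic real system (Theorem \ref{inv}), so it plays the role of a Welschinger invariant \cite{We}. In two variables its absolute value is exactly $R(A)$ (Theorem \ref{plane}).

The proof of invariance combines Graeffe's classical root squaring with a degree argument. Polyhedral computations of degrees are well known \cite{GK,SoSo,Bi}. What is new is that, after squaring, the signs which govern the degree are dictated by the exponents.

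The upper bound holds for arbitrary supports. It follows from a mixed version (Theorem \ref{few}) of the theorems of Andrews \cite{An} and B\'ar\'any--Larman \cite{BL} on the number of faces of a lattice polytope. Our induction over facets and our use of the flatness theorem follow ideas of \cite{BL}. Polytopes of different shapes are handled by an inequality of Gurvits \cite{Gu}.

Two questions are left open. We do not know whether $R(A)\geqslant2$ is possible when $A_1=\ldots=A_n$, or whether a fixed positive proportion of the roots can be forced to be real as $V\to\infty$.

\section*{Structure of the paper}

Section 1 fixes the notation and lists the known results that we use. In Section 2 we define the signed mixed volume, prove that it counts real roots, and show that the resulting bound is exact in the plane. Section 3 constructs supports with large signed mixed volume. Section 4 proves the upper bound and deduces the main theorem.

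{\small\tableofcontents}

\section{Preliminaries}

\subsection{Sparse Systems and the Mixed Volume}

We identify $\R^n$ with its dual space and denote the standard basis by $e_1,\ldots,e_n$. For a finite set or a polytope $B$, put $h_B(\xi)=\max_{b\in B}\la\xi,b\ra$. The {\it face} $B^\xi$ is the set where this maximum is attained. We write $X\ll Y$ if $X\leqslant CY$ with $C$ depending only on $n$, and $X\asymp Y$ if $X\ll Y\ll X$.

The mixed volume is normalized by $\MV(P,\ldots,P)=n!\Vol(P)$. For finite sets it means the mixed volume of their convex hulls. If $P_1,\ldots,P_{n-1}$ are lattice polytopes and $P_n$ is any polytope, then
\begin{equation}\label{rec}
\MV(P_1,\ldots,P_n)=\sum_v h_{P_n}(v)\MV(P_1^v,\ldots,P_{n-1}^v).
\end{equation}
Here $v$ runs over the primitive vectors of $\Z^n$, and the mixed volume of the faces is taken with respect to the lattice $v^\perp\cap\Z^n$; see \cite[Section 5.1]{Sch}.

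Let $A=(A_1,\ldots,A_n)$ be a tuple of nonempty finite subsets of $\Z^n$. A {\it system supported at} $A$ is a tuple $f$ of Laurent polynomials $f_i=\sum_{a\in A_i}c_{i,a}x^a$. A {\it root} always means a common zero in $(\C\setminus0)^n$. The {\it truncation} $f^\xi$ is obtained by keeping only the terms with $a\in A_i^\xi$. A property of {\it generic} systems is one that holds on a nonempty Zariski open set of coefficients.

\begin{defin}
A system is {\it nondegenerate} if it has exactly $\MV(A)$ roots, all of them simple. We denote by $R(A)$ the least number of real roots of a nondegenerate real system supported at $A$.
\end{defin}

\begin{theor}[Bernstein \cite{Be}]
A generic system is nondegenerate, and its truncations $f^\xi$, $\xi\ne0$, have no roots.
\end{theor}

\begin{rem}\label{perturb}
Suppose that a real system has $\MV(A)$ simple roots, $r$ of which are real. By the implicit function theorem, every nearby nondegenerate real system has exactly $r$ real roots. Hence $R(A)\leqslant r$, and $R(A)$ can be computed on any dense set of real systems. It also follows that $R(A')\leqslant R(A)$ whenever $A_i\subset A_i'\subset\conv A_i$ for all $i$.
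\end{rem}

\subsection{Mixed Cells and Real Roots}

A {\it lifting} $\omega$ is a tuple of functions $\omega_i\colon A_i\to\R$. It defines the tropical polynomials
$$\varphi_i(\xi)=\max_{a\in A_i}\bigl(\la\xi,a\ra+\omega_i(a)\bigr).$$
A {\it tropical root} is a point $\xi$ at which each of these maxima is attained at least twice.

\begin{defin}
A lifting is {\it generic} if, at every tropical root, the $i$-th maximum is attained at exactly two points $a_i,b_i$, and the $n$ vectors $a_i-b_i$ are linearly independent. The tuple of pairs $\{a_i,b_i\}$ is then called a {\it mixed cell}.
\end{defin}

Generic liftings are dense. For each of them, the sum of $|\det(a_1-b_1,\ldots,a_n-b_n)|$ over the mixed cells equals $\MV(A)$; see \cite{HS}. The next statement is a special case of Viro's method in the form given by Sturmfels \cite{St}.

\begin{lemma}\label{viro}
For every generic lifting,
$$R(A)\leqslant\sum_{\text{\rm mixed cells}}\#\{y\in\{\pm1\}^n\mid y^{a_i-b_i}=-1\text{ for all }i\}.$$
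\end{lemma}

\begin{pf}
Take $f_i=\sum_at^{\omega_i(a)}x^a$. For a tropical root $\xi$, substitute $x_j=t^{\xi_j}y_j$ and divide $f_i$ by $t^{\varphi_i(\xi)}$. As $t\to+\infty$, the system tends to the binomial system $y^{a_i}+y^{b_i}=0$. The latter has $|\det(a_i-b_i)|$ simple roots, all with $|y_1|=\ldots=|y_n|=1$. For large $t$ we thus obtain $\MV(A)$ distinct simple roots of $f$. Such a root is real exactly when its limit $y$ is real. Now apply Remark \ref{perturb}.
\end{pf}

\subsection{Topological Degree and Some Convex Geometry}

A continuous map $\Phi\colon\R^n\to\R^n$ with compact zero set has a degree $\deg\Phi$, namely the Brouwer degree over $0$ on a large ball. If the zeros are isolated, it is the sum of the local degrees. It does not change in a homotopy whose zeros stay in a compact set.

We shall use the following facts. In the first four, $K$ is a $k$-dimensional convex body in $\R^k$, $k\leqslant n$, and $\wid_K(v)=h_K(v)+h_K(-v)$.
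\begin{itemize}
\item[(C1)] If the centroid of $K$ is $0$, then $h_K(v)\geqslant\wid_K(v)/(k+1)$ (Minkowski; see \cite{Sch}).
\item[(C2)] If $K=-K$, then $\Vol(K)\Vol(K^\circ)\ll1$, where $K^\circ$ is the polar body (Blaschke--Santal\'o; see \cite{Sch}).
\item[(C3)] If $K\cap\Z^k$ affinely spans $\R^k$, then $\#(K\cap\Z^k)\leqslant k!\Vol(K)+k\ll\Vol(K)$ (Blichfeldt \cite{Bl}).
\item[(C4)] If $K\cap\Z^k=\varnothing$, then $\wid_K(v)\ll1$ for some nonzero $v\in\Z^k$ (the flatness theorem; see \cite[Chapter VII]{Ba}).
\item[(C5)] For compact convex sets $P_1,\ldots,P_n\subset\R^n$, Gurvits \cite{Gu} proved that
$$\inf_{\lambda_1,\ldots,\lambda_n>0}\frac{\Vol(\lambda_1P_1+\ldots+\lambda_nP_n)}{\lambda_1\cdots\lambda_n}\leqslant\frac{n^n}{n!}\MV(P_1,\ldots,P_n).$$
\end{itemize}

\section{Signed Mixed Volume}

In this section we define the invariant and prove that it bounds $R(A)$ from below. We then give a criterion for this bound to be exact.

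\subsection{Split Tuples and the Signs of Real Roots}

\begin{defin}
A tuple $A$ is {\it split} if $A_i=E_i\sqcup O_i$ for every $i$, with nonempty sets $E_i\subset2\Z^n$ and $O_i\subset e_i+2\Z^n$. The points of $E_i$ are called {\it even}, and those of $O_i$ {\it odd}.
\end{defin}

Thus $x_i$ is the only variable that occurs in $f_i$ with odd exponents.

\begin{defin}
A tuple $A$ is {\it 2-developed} if, for every $\xi\ne0$, at least one of the faces $A_i^\xi$ lies in a single class modulo $2\Z^n$.
\end{defin}

In the terminology of \cite{AE}, such a tuple is 2-developed with respect to every point of $\Z^n$. For a split tuple, consider the piecewise linear map
$$\Psi=(\psi_1,\ldots,\psi_n)\colon\R^n\to\R^n,\qquad\psi_i=h_{O_i}-h_{E_i}.$$
We have $\psi_i(\xi)>0$ if $A_i^\xi\subset O_i$, and $\psi_i(\xi)<0$ if $A_i^\xi\subset E_i$. Otherwise $\psi_i(\xi)=0$. So a split tuple is 2-developed if and only if $\Psi$ vanishes only at the origin.

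\begin{defin}\label{smv}
The {\it signed mixed volume} of a split 2-developed tuple is $\MV_\pm(A)=\deg\Psi$.
\end{defin}

\begin{rem}\label{bounded}
By homogeneity, $|\Psi(\xi)|\geqslant c|\xi|$ for some $c>0$. Hence every continuous map at a bounded distance from $\Psi$ is proper and has degree $\MV_\pm(A)$.
\end{rem}

\begin{defin}
Let $A$ be split. A mixed cell is {\it odd} if each of its pairs consists of a point $a_i\in O_i$ and a point $b_i\in E_i$. Its {\it sign} is $\sign\det(a_1-b_1,\ldots,a_n-b_n)$.

For a real system, write $f_i=p_i+q_i$, with $p_i$ supported at $E_i$ and $q_i$ at $O_i$. The {\it sign} of a real root $x$ is
$$w(x)=\sign\Bigl(q_1(x)\cdots q_n(x)\,\det\Bigl(x_j\frac{\partial f_i}{\partial x_j}(x)\Bigr)\Bigr).$$
\end{defin}

\begin{theor}\label{inv}
Let $A$ be a split 2-developed tuple.
\begin{enumerate}
\item For every generic lifting, the signs of the odd cells sum to $\MV_\pm(A)$.
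\item For a generic real system, the signs of the real roots sum to $\MV_\pm(A)$. In particular, $R(A)\geqslant|\MV_\pm(A)|$.
\item If $\MV_\pm(A)\ne0$, then every real system whose truncations $f^\xi$, $\xi\ne0$, have no real roots has a real root.
\end{enumerate}
\end{theor}

\begin{exa}
The system
$$c_1+c_2x+c_3xy^2+c_4x^2y^2=0,\qquad c_5+c_6y+c_7x^2y+c_8x^2y^2=0$$
has mixed volume $6$. Here $\psi_1=|\xi_2|-|\xi_1+\xi_2|$ and $\psi_2=|\xi_1|-|\xi_1+\xi_2|$. The preimages of $(1,1)$ are $\pm(1,-1)$, both of local degree $1$. So $\MV_\pm=2$, and every nondegenerate real system of this form has at least two real roots. The two Newton parallelograms have no parallel sides. Therefore a real root exists whenever all the $c_j$ are real and nonzero.
\end{exa}

\subsection{Proof of Theorem \ref{inv}}

The idea is to fold all $2^n$ orthants onto the positive one. For $\varepsilon\in\{\pm1\}^n$ and $u\in\R^n_{>0}$, splitness gives
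\begin{equation}\label{fold}
f_i(\varepsilon_1u_1,\ldots,\varepsilon_nu_n)=p_i(u)+\varepsilon_iq_i(u).
\end{equation}
Each equation has a sign of its own, so the signs can be eliminated independently. This leaves the equations $q_i^2-p_i^2=0$. Their vertex coefficients are $c_{i,a}^2$ for odd $a$ and $-c_{i,a}^2$ for even $a$, whatever the signs of the $c_{i,a}$.

For $s\in[0,1]$ and $u=e^\xi=(e^{\xi_1},\ldots,e^{\xi_n})$, define $H^s\colon\R^n\to\R^n$ by
$$H^s_i(\xi)=(1-s)\bigl(q_i(u)^2-p_i(u)^2\bigr)+s\Bigl(\sum_{a\in O_i}u^{2a}-\sum_{a\in E_i}u^{2a}\Bigr).$$

\begin{lemma}\label{compact}
If no truncation $f^v$, $v\ne0$, has a real root, then the zeros of all the maps $H^s$ lie in one compact set, and $\deg H^0=\MV_\pm(A)$.
\end{lemma}

\begin{pf}
Suppose that $H^{s_k}(\xi_k)=0$ and $|\xi_k|\to\infty$. After passing to a subsequence, $s_k\to s$, and the numbers $\exp(\la\xi_k,a\ra-h_{A_i}(\xi_k))$, $a\in A_i$, have limits $\lambda_{i,a}\in[0,1]$. The sets $B_i=\{a\mid\lambda_{i,a}>0\}$ are nonempty. Let $L$ be the span of all the differences $a-b$ with $a,b$ in the same $B_i$.

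For such a difference $\la\xi_k,a-b\ra$ converges. Hence the orthogonal projections $\eta_k$ of $\xi_k$ to $L$ converge to some $\eta$. For $b\in B_i$ and $a\in A_i\setminus B_i$ we have $\la\xi_k,b-a\ra\to+\infty$. So, for a large $k$, the vector $v=\xi_k-\eta_k$ is nonzero and satisfies $A_i^v=B_i$ for all $i$. For each $i$, the numbers $\lambda_{i,a}$, $a\in B_i$, are proportional to $u^a$, where $u=e^\eta$.

Divide the equation $H_i^{s_k}(\xi_k)=0$ by $\exp(2h_{A_i}(\xi_k))$ and pass to the limit. We get
$$(1-s)\bigl(q_i^v(u)^2-p_i^v(u)^2\bigr)+s\Bigl(\sum_{a\in O_i\cap B_i}u^{2a}-\sum_{a\in E_i\cap B_i}u^{2a}\Bigr)=0$$
for all $i$, where $p_i^v$ and $q_i^v$ are the even and odd parts of $f_i^v$. If $s>0$, choose $i$ with $B_i\subset O_i$ or $B_i\subset E_i$. The left-hand side is then strictly positive or strictly negative, a contradiction. If $s=0$, choose signs with $p_i^v(u)+\varepsilon_iq_i^v(u)=0$. Then $(\varepsilon_1u_1,\ldots,\varepsilon_nu_n)$ is a real root of $f^v$, again a contradiction.

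Thus $\deg H^0=\deg H^1$. The function $H_i^1$ has everywhere the same sign as
$$\frac12\log\sum_{a\in O_i}e^{2\la\xi,a\ra}-\frac12\log\sum_{a\in E_i}e^{2\la\xi,a\ra}=\psi_i(\xi)+O(1).$$
The linear homotopy between these two maps has a fixed zero set. By Remark \ref{bounded}, $\deg H^1=\MV_\pm(A)$.
\end{pf}

\begin{proof}[Proof of Theorem \ref{inv}]
For a lifting $\omega$, let $\Psi_\omega$ be the map with components
$$\max_{a\in O_i}\bigl(\la\xi,a\ra+\omega_i(a)\bigr)-\max_{b\in E_i}\bigl(\la\xi,b\ra+\omega_i(b)\bigr).$$
It has degree $\MV_\pm(A)$ by Remark \ref{bounded}. If $\omega$ is generic, the zeros of $\Psi_\omega$ are exactly the tropical roots with odd cells. Near such a zero the map is affine, with rows $a_i-b_i$. This proves part 1.

By (\ref{fold}), the map $x\mapsto(\log|x_1|,\ldots,\log|x_n|)$ sends the real roots of $f$ onto the zeros of $H^0$. Together with Lemma \ref{compact}, this proves part 3.

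For a generic system, no $q_i$ vanishes at a root. Indeed, for a fixed $x$, the conditions $p_i(x)=q_i(x)=0$ and $f_j(x)=0$, $j\ne i$, are $n+1$ independent linear conditions on the coefficients, while $x$ has only $n$ parameters. So the signs $\varepsilon_i$ of a real root are determined by $u$, and the above map is a bijection.

The polynomial $F_i=q_i^2-p_i^2=(q_i-p_i)f_i$ is even in every variable, and so are its derivatives $x_j\,\partial F_i/\partial x_j$. At a root $x$ we have $dF_i=2q_i(x)\,df_i$. Hence the Jacobian of $H^0$ at $\log|x|$ equals
$$2^nq_1(x)\cdots q_n(x)\det\bigl(x_j\,\partial f_i/\partial x_j(x)\bigr).$$
It is nonzero and has the sign $w(x)$. Therefore $\sum w(x)=\deg H^0=\MV_\pm(A)$. The bound on $R(A)$ follows by Remark \ref{perturb}.
\end{proof}

\subsection{When the Bound Is Exact}

\begin{sledst}\label{same}
Let $A$ be split and 2-developed. If all the odd cells of some generic lifting have the same sign, then $R(A)=|\MV_\pm(A)|$.
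\end{sledst}

\begin{pf}
For $y\in\{\pm1\}^n$, the monomial $y^{a_i-b_i}$ equals $y_i$ if $a_i$ and $b_i$ have different parities, and equals $1$ otherwise. So in Lemma \ref{viro} an odd cell contributes $1$ and any other cell contributes $0$. Now apply Theorem \ref{inv}.
\end{pf}

\begin{lemma}\label{crit}
Let $A$ be split and 2-developed, and let $\Psi^{-1}(y)$ consist of $m$ points for some $y\in\R^n$. Suppose that the determinants
$$\det(a_1-b_1,\ldots,a_n-b_n),\qquad\xi\in\Psi^{-1}(y),\quad a_i\in O_i^\xi,\quad b_i\in E_i^\xi,$$
all have the same sign $\sigma=\pm1$. Then some generic lifting has exactly $m$ odd cells, all of sign $\sigma$. In particular, $\MV_\pm(A)=\sigma m$ and $R(A)=m$.
\end{lemma}

\begin{pf}
Let $\omega^0_i$ equal $-y_i$ on $O_i$ and $0$ on $E_i$, so that $\Psi_{\omega^0}=\Psi-y$. Surround each $\xi\in\Psi^{-1}(y)$ by a small ball. On this ball, for $\omega$ close to $\omega^0$, the maxima defining $\Psi_\omega$ are attained only in $O_i^\xi$ and $E_i^\xi$. Integrating along a segment in the ball gives
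$$\Psi_\omega(\xi')-\Psi_\omega(\xi'')=D\,(\xi'-\xi''),$$
where the $i$-th row of the matrix $D$ lies in $\conv(O_i^\xi-E_i^\xi)$. These matrices form a convex set, and by multilinearity their determinants have the sign $\sigma$. So $\Psi_\omega$ is injective on the ball. A linear homotopy to one of these matrices shows that $\Psi_{\omega^0}$ has local degree $\sigma$ at $\xi$.

The map $\Psi_{\omega^0}$ is proper, and $\Psi_\omega$ is uniformly close to it. Hence $\Psi_\omega$ has exactly one zero in each ball and no other zeros. It remains to take $\omega$ generic.
\end{pf}

\begin{theor}\label{plane}
For every split 2-developed pair $A$ in $\Z^2$, we have $R(A)=|\MV_\pm(A)|$.
\end{theor}

\begin{proof}
We construct a generic lifting as in Corollary \ref{same} by induction on $\#A_1+\#A_2$. In the induction we allow $E_i$ or $O_i$ to become empty. In that case there are no odd cells, and there is nothing to prove.

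If a point of $A_i$ is not a vertex of $\conv A_i$, delete it. The pair remains 2-developed. Take a lifting of the smaller pair and give the deleted point a very negative height, so that it never attains the maximum.

We may thus assume that all points are vertices and that both parities occur in each $A_i$. The zero set of $\psi_i$ consists of the rays normal to the edges whose ends have different parities; a segment gives two opposite rays. These rays cut the plane into sectors, on which the sign of $\psi_i$ alternates. No ray of $\psi_1$ is a ray of $\psi_2$.

{\bf Case 1.} Some closed sector $\Sigma$ of one function, say $\psi_1$, contains no ray of the other. Let $S\subset A_1$ be the set of vertices whose normal cones make up $\Sigma$, and put $A_1'=A_1\setminus S$. The pair $(A_1',A_2)$ is 2-developed, because the faces of $A_1$ are unchanged outside $\Sigma$ and $\psi_2\ne0$ on $\Sigma\setminus0$. Take the lifting $\omega'$ given by induction, and extend it to $\omega$ by the value $-T$ on $S$, with $T$ large.

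If a point of $S$ attains the maximum $\varphi_1(\xi)$, then $h_S(\xi)-h_{A_1'}(\xi)\geqslant T-O(1)$. So $\xi$ lies in $\Sigma$, at a distance from the origin which tends to infinity with $T$. Since $|\psi_2(\xi)|\geqslant c|\xi|$ on $\Sigma$, the second component of $\Psi_\omega$ does not vanish at $\xi$. Consequently, the zeros of $\Psi_\omega$ are exactly the tropical roots of $\omega'$ with odd cells, and no point of $S$ attains the maximum there. As $\Psi_\omega$ is proper, a small generic perturbation of $\omega$ has the same odd cells as $\omega'$.

{\bf Case 2.} Otherwise the rays of $\psi_1$ and $\psi_2$ alternate. Then $\Psi^{-1}(1,0)$ consists of one point on every second ray of $\psi_2$. At such a point $\xi$ we have $O_2^\xi=\{a_2\}$, $E_2^\xi=\{b_2\}$ and $\la\xi,a_2-b_2\ra=0$. Also $\la\xi,a_1-b_1\ra=1$ for all $a_1\in O_1^\xi$ and $b_1\in E_1^\xi$. If $J$ is the rotation by $\pi/2$, it follows that
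$$|\xi|^2\det(a_1-b_1,a_2-b_2)=\la J\xi,a_2-b_2\ra.$$
The right-hand side is the angular derivative of $\psi_2$ at $\xi$. It is nonzero and has the same sign on every second ray. Lemma \ref{crit} gives the required lifting.
\end{proof}

\section{Supports That Force Many Real Roots}

We first compute $R(A)$ for an explicit family. We then turn this family into one given by Newton polytopes alone. The last subsection contains a second construction, adapted to polynomials of bounded degree.

\subsection{An Explicit Family}

Let $n=k+1\geqslant2$ and $M\geqslant2$. For $u\in\{0,\ldots,M-1\}^k$, let $\chi(u)\in\{0,1\}$ be the parity of $u_1+\ldots+u_k$, and put
$$m_u=\Bigl(2u_1,\ldots,2u_k,\ \chi(u)+4\sum_{i=1}^ku_i(M-1-u_i)\Bigr).$$
Let $A_n$ be the set of all the points $m_u$, and let
$$A_i=\{je_i+2j(M-j)e_n\mid j=0,\ldots,M\},\qquad i=1,\ldots,k.$$

\begin{theor}\label{family}
This tuple is split and 2-developed, and
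$$R(A)=|\MV_\pm(A)|=\Bigl\lfloor\frac{M^k}2\Bigr\rfloor,\qquad\MV(A)=\frac{2k}3M^k(M-1)(2M-1)+\Bigl\lfloor\frac{M^k}2\Bigr\rfloor.$$
\end{theor}

\begin{exa}\label{cube}
For $M=2$ the system reads
\begin{gather*}
\alpha_i+\beta_ix_ix_n^2+\gamma_ix_i^2=0,\qquad i=1,\ldots,n-1,\\
\sum_{\#S\text{ even}}c_S\prod_{i\in S}x_i^2+x_n\sum_{\#S\text{ odd}}c_S\prod_{i\in S}x_i^2=0,
\end{gather*}
where $S$ runs over the subsets of $\{1,\ldots,n-1\}$. If it is real and nondegenerate, at least $2^{n-2}$ of its $(4n-3)2^{n-2}$ roots are real.
\end{exa}

\begin{proof}[Proof of Theorem \ref{family}]
Splitness is clear. For $i\leqslant k$, consider the function $j\mapsto j\xi_i+2j(M-j)\xi_n$. If $\xi_n>0$, it is strictly concave. It then attains its maximum twice exactly when $\xi_i=2(2u_i+1-M)\xi_n$ for some $u_i\in\{0,\ldots,M-1\}$, namely at $j=u_i$ and $j=u_i+1$. If $\xi_n\leqslant0$, it attains its maximum more than once exactly when $\xi_i=0$. Therefore one of the faces $A_1^\xi,\ldots,A_k^\xi$ is a single point, unless $\xi$ lies on the ray spanned by $-e_n$ or by one of the vectors
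$$v_u=\bigl(2(2u_1+1-M),\ldots,2(2u_k+1-M),\,1\bigr).$$
A direct computation gives
$$\la v_u,m_{u'}\ra=4|u|^2-4|u-u'|^2+\chi(u').$$
Hence $A_n^{v_u}=\{m_u\}$. The face $A_n^{-e_n}$ lies in the hyperplane where the last coordinate is $0$, so it is even. Thus $A$ is 2-developed.

At $v_u$, the first $k$ faces are segments with vectors $r_i=e_i-2(2u_i+1-M)e_n$. These form a basis of $v_u^\perp\cap\Z^n$. Also $h_{A_n}(-e_n)=0$. Formula (\ref{rec}) gives $\MV(A)=\sum_u(4|u|^2+\chi(u))$, which is the stated number.

The set $\Psi^{-1}(e_n)$ consists of one point on the ray of each $v_u$ with $\chi(u)=1$. There are $\lfloor M^k/2\rfloor$ such points. At each of them, in the notation of Lemma \ref{crit}, we have $a_i-b_i=(-1)^{u_i}r_i$ for $i\leqslant k$, and $\la v_u,a_n-b_n\ra>0$. Since the last coordinate of $v_u$ is $1$, we may replace the last coordinate of every row by its product with $v_u$. The matrix becomes triangular, and
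$$\det(a_1-b_1,\ldots,a_n-b_n)=(-1)^{\chi(u)}\la v_u,a_n-b_n\ra<0.$$
Lemma \ref{crit} completes the proof.
\end{proof}

\subsection{From Supports to Newton Polytopes}

Split supports usually omit some lattice points of their convex hulls. Additional variables remove this feature. For a tuple $P$ of lattice polytopes, we write $R(P)$ for the value of $R$ on the sets of all their lattice points.

\begin{theor}\label{polytopes}
For every tuple $A$ of Theorem \ref{family}, there is a tuple $P$ of $2n-1$ lattice polytopes in $\R^{2n-1}$ with $\MV(P)=\MV(A)$ and $R(P)=R(A)$. In particular, $R$ takes every positive integer value on triples of lattice polytopes in $\R^3$.
\end{theor}

\begin{proof}
Put $\Lambda_i=\Z e_i+2\Z^n$ and $\bar A_i=\Lambda_i\cap\conv A_i$. The tuple $\bar A$ is split. It is also 2-developed: for $\xi$ outside the ray of $-e_n$ one of its faces is a point, and the face $\bar A_n^{-e_n}$ is even. If $\bar A_i^\xi$ has a single parity, then its subset $A_i^\xi$ has the same parity. So the linear homotopy between the maps $\Psi$ of $A$ and of $\bar A$ vanishes only at the origin, and $\MV_\pm(\bar A)=\MV_\pm(A)$. By Theorem \ref{inv} and Remark \ref{perturb},
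$$R(A)=|\MV_\pm(\bar A)|\leqslant R(\bar A)\leqslant R(A).$$

Let $e_1,\ldots,e_n,e_1',\ldots,e_k'$ be the basis of $\Z^{2n-1}$, with corresponding variables $x_1,\ldots,x_n,z_1,\ldots,z_k$. Map this lattice to $\Z^n$ by $e_i\mapsto e_i$ and $e_j'\mapsto2e_j-2e_n$. The coordinate sublattice spanned by $e_i,e_1',\ldots,e_k'$ maps isomorphically onto $\Lambda_i$. For $i\leqslant n$, let $P_i$ be the convex hull of the preimage of $A_i$ in this sublattice. Its lattice points correspond bijectively to the points of $\bar A_i$. For $j\leqslant k$, let $P_{n+j}$ be the segment $[2e_j,\,e_j'+2e_n]$. Its only lattice points are its ends.

A system supported at $P$ whose binomials have nonzero coefficients has the form
$$g_i(x_i,z)=0\quad(i\leqslant n),\qquad z_j=\gamma_jx_j^2x_n^{-2}\quad(j\leqslant k),$$
with $\gamma_j\ne0$. Eliminating $z$ gives a system supported at $\bar A$, and for any fixed $\gamma$ every such system arises in this way. The roots correspond bijectively, and reality and simplicity are preserved. Hence $\MV(P)=\MV(\bar A)=\MV(A)$ and $R(P)=R(\bar A)=R(A)$. For the last assertion, take $k=1$.
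\end{proof}

\subsection{Supports in a Ball}

\begin{theor}\label{ball}
Let $n\geqslant2$. For all sufficiently large $d$, the ball of radius $2d$ centered at the origin contains a split 2-developed tuple with $|\MV_\pm(A)|\gg d^{\,n(n-1)/(n+1)}$.
\end{theor}

\begin{proof}
We take the even points of the ball of radius $d$ and place many small odd simplices just outside it. Each simplex will contribute the same unit to the degree.

Fix a small $\eta>0$ and then a large $L$, both depending only on $n$. Put $\delta=Ld^{-n/(n+1)}$, which is small for large $d$. For a unit vector $\theta$, choose positively oriented orthonormal coordinates with last axis $\theta$. Define the {\it local coordinates} $y=(y',y_n)\in\R^{n-1}\times\R$ of a point $a$ by
$$a=(d\delta\,y',\ d+d\delta^2y_n).$$
Call $\theta$ {\it good} if every ball of radius $\eta$ in the local coordinates meets every class of $\Z^n$ modulo $2\Z^n$.

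{\bf Step 1: many directions are good.} Suppose that $\theta$ is not good. Then (C4), applied to a translate of the lattice $2\Z^n$, gives a nonzero $v\in\Z^n$ with
$$|v|\ll\frac1{\eta d\delta^2},\qquad\sin\angle(v,\theta)\ll\frac1{\eta d\delta|v|}.$$
We have $\sum_{0<|v|\leqslant T}|v|^{1-n}\ll T$. So the directions that are not good are covered by a set of measure
$$\ll(\eta d\delta)^{1-n}(\eta d\delta^2)^{-1}=\eta^{-n}L^{-n-1}.$$
For large $L$ this is less than half of the sphere. Let $\Theta$ be a maximal set of good directions with pairwise angles greater than $10\delta$. Then $\#\Theta\gg\delta^{1-n}\gg d^{\,n(n-1)/(n+1)}$.

{\bf Step 2: the tuple.} Let $B$ be the set of even points in the ball of radius $d$. In local coordinates this ball is given by $|y'|^2+2y_n+\delta^2y_n^2\leqslant0$. Fix affinely independent unit vectors $s_1,\ldots,s_n\in\R^{n-1}$. For each $\theta\in\Theta$, choose $a_i(\theta)\in e_i+2\Z^n$ with local coordinates within $\eta$ of $(s_i,1)$. Put
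$$E_i=B,\qquad O_i=\{a_i(\theta)\mid\theta\in\Theta\}.$$

If $\xi=(\delta\xi',1)$ in the orthonormal coordinates of $\theta$, then
$$\la\xi,a\ra=d+d\delta^2\ell(a),\qquad\text{where }\ell(a)=\la\xi',y'\ra+y_n.$$
Suppose that $|\xi'|=5$. Then $\ell(a_i(\theta))\leqslant6+6\eta$. The local ball of radius $\eta$ centered at $(\xi',-13)$ lies inside the ball of radius $d$. So it contains a point $b\in B$, and $\ell(b)\geqslant12-6\eta$. Thus $\la\xi,a_i(\theta)\ra<h_B(\xi)$.

The convex cone $\{\xi\mid\la\xi,a_i(\theta)\ra\geqslant h_B(\xi)\}$ contains $\theta$ and does not contain $-\theta$. We have just seen that it contains no nonzero vector at the angle $\arctan5\delta$ from $\theta$. Hence all its nonzero vectors make an angle less than $5\delta$ with $\theta$. In particular, two such cones with different $\theta\in\Theta$ meet only at the origin.

{\bf Step 3: the degree.} Suppose that $\xi\ne0$ and $\psi_1(\xi)=\ldots=\psi_n(\xi)\geqslant0$. By Step 2 there is a single $\theta\in\Theta$ such that, near $\xi$,
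\begin{equation}\label{local}
\psi_i=\la\,\cdot\,,a_i(\theta)\ra-h_B\qquad\text{for all }i.
\end{equation}
So $\xi$ is a positive multiple of the normal $\xi_\theta=(\delta\xi',1)$ to the simplex with vertices $a_1(\theta),\ldots,a_n(\theta)$. For this normal $|\xi'|\ll\eta$. Thus $\ell(a_i(\theta))=1+O(\eta)$, while $\ell\leqslant|\xi'|^2/2$ on $B$. It follows that (\ref{local}) does hold near every $\xi_\theta$, and that $\psi_i(\xi_\theta)>0$. Hence the tuple is 2-developed, and $\Psi^{-1}(1,\ldots,1)$ consists of one point on the ray of each $\xi_\theta$.

Choose $b\in B^{\xi_\theta}$ and deform $h_B$ linearly to $\la\,\cdot\,,b\ra$ in (\ref{local}). During this deformation, the nearby preimages of $(1,\ldots,1)$ must stay on the ray of $\xi_\theta$, where the map does not change. So the local degree is $\sign\det(a_1(\theta)-b,\ldots,a_n(\theta)-b)$. The points $b$ and $y=0$ lie on the same side of the hyperplane of the simplex, and the local coordinates preserve orientation. This sign is therefore that of $\det((s_1,1),\ldots,(s_n,1))$, which does not depend on $\theta$. We conclude that $|\MV_\pm(A)|=\#\Theta$.
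\end{proof}

\section{The Least Number of Real Roots}

We now show that, in fixed dimension, no supports force more real roots than those of Section 3, up to a constant factor. By Lemma \ref{viro}, it is enough to find a lifting with few mixed cells.

\subsection{Liftings with Few Mixed Cells}

\begin{theor}\label{few}
Let $P_1,\ldots,P_n\subset\R^n$ be lattice polytopes of mixed volume $V>0$. Then their sets of vertices have a generic lifting with $\ll V^{(n-1)/(n+1)}$ mixed cells.
\end{theor}

The volume of $P_1+\ldots+P_n$ may be far larger than $V$, so bounds in terms of that volume do not suffice. We use instead the partial sums $Q_j=P_1+\ldots+P_j$ and the number
$$V^*(P)=\MV(Q_1,\ldots,Q_n)\geqslant\MV(P).$$

\begin{lemma}\label{order}
If $V>0$, the polytopes can be ordered so that $V^*(P)\leqslant2n^nV$.
\end{lemma}

\begin{pf}
Translate so that $0\in P_i$ for all $i$. By (C5), there are $\lambda_i>0$ such that $K=\sum\lambda_iP_i$ satisfies $n!\Vol(K)\leqslant2n^nV\lambda_1\cdots\lambda_n$. Order the polytopes so that $\lambda_1\geqslant\ldots\geqslant\lambda_n$. Then $\lambda_jQ_j\subset K$ for all $j$. The claim follows from the monotonicity of the mixed volume.
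\end{pf}

\begin{lemma}\label{facets}
Let $Q$ be an $n$-dimensional lattice polytope and $t\geqslant1$. The number $N$ of its primitive outer facet normals $v$ with $t\leqslant\wid_Q(v)<2t$ satisfies $N\ll t^{(n-1)/2}$.
\end{lemma}

\begin{pf}
Let these normals span a subspace $U$ of dimension $k\geqslant1$. Project $Q$ orthogonally to $U$. The image $Q'$ is a lattice polytope for the projected lattice, whose dual lattice is $U\cap\Z^n$. Each of our $N$ vectors is a primitive facet normal of $Q'$, with the same width.

Cut $Q'$ into pyramids with apex at the centroid. By (C1), each of the $N$ corresponding pyramids has lattice height $\gg t$, and its base has lattice volume $\gg1$. Hence
$$N\ll\Vol(Q')/t.$$
On the other hand, our vectors and the origin are lattice points of the body $2t(Q'-Q')^\circ\subset U$, and they affinely span $U$. By (C3) and (C2), with volumes normalized by the two dual lattices,
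$$N\ll t^k\Vol\bigl((Q'-Q')^\circ\bigr)\ll t^k/\Vol(Q').$$
Multiplying the two bounds gives $N^2\ll t^{k-1}\leqslant t^{n-1}$.
\end{pf}

Suppose that $\dim Q_n=n$. The {\it Cayley polytope}
$$C=\conv\bigcup_i(P_i\times\{e_i\})\subset\R^n\times\R^n$$
has dimension $2n-1$. Order its vertices so that those over $P_n$ come first, those over $P_{n-1}$ next, and so on. The {\it pulling triangulation} of a polytope with ordered vertices is the cone from the first vertex over the pulling triangulations of the facets that do not contain it. It is regular \cite[Section 4.3]{DRS}.

Call a maximal simplex {\it mixed} if it has exactly two vertices over each $P_i$. Let $c(P)$ be the largest number of mixed simplices, over all orders of the above kind. If $\dim Q_n<n$, put $c(P)=0$. The $n$ edges of a mixed simplex that lie over the $P_i$ are linearly independent. So $c(P)=0$ whenever $V^*(P)=0$.

\begin{lemma}\label{pull}
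For $n\geqslant2$ we have $c(P)\leqslant2\sum_vc(P_1^v,\ldots,P_{n-1}^v)$. The sum is over primitive $v\in\Z^n$, and the faces are translated into $v^\perp$.
\end{lemma}

\begin{pf}
A maximal simplex arises from a facet $F_1$ of $C$ and a facet $F_2$ of $F_1$. Its vertices, in increasing order, are the first vertex of $C$, the first vertex of $F_1$, and the vertices of a maximal simplex $\tau$ of $F_2$. The simplex $\tau$ contains the first vertex of $F_2$.

If the simplex is mixed, its first two vertices lie over $P_n$ and the third does not. So $F_2$ has no vertices over $P_n$, and it has vertices over each of the other $P_i$. Such a face is the Cayley polytope of $P_1^v,\ldots,P_{n-1}^v$ for some $v$. Since $\dim F_2=2n-3$, the sum of these faces has dimension $n-1$, and we may take for $v$ a primitive normal to it. Then $\tau$ is a mixed simplex for the tuple of faces. Finally, $F_2$ lies in exactly two facets $F_1$.
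\end{pf}

\begin{utver}\label{induct}
If $V^*=V^*(P)>0$, then $c(P)\ll(V^*)^{(n-1)/(n+1)}$.
\end{utver}

\begin{pf}
For $n=1$ we have $c(P)=1$. Let $n\geqslant2$, and put $\alpha=(n-2)/n$ and
$$w_v=\MV(Q_1^v,\ldots,Q_{n-1}^v)=V^*(P_1^v,\ldots,P_{n-1}^v).$$
The numbers $w_v$ are nonnegative integers. By Lemma \ref{pull} and induction, $c(P)\ll\sum_{w_v>0}w_v^\alpha$.

The polytope $Q=Q_n$ has dimension $n$, and every $v$ with $w_v>0$ is a facet normal of it. Translate the centroid of $Q$ to the origin. Then (\ref{rec}) and (C1) give
$$\sum_vw_v\wid_Q(v)\leqslant(n+1)V^*.$$
For $t=1,2,4,\ldots$, let $S_t$ be the set of $v$ with $w_v>0$ and $t\leqslant\wid_Q(v)<2t$. We have $\sum_{S_t}w_v\ll V^*/t$, and $\#S_t\ll t^{(n-1)/2}$ by Lemma \ref{facets}. H\"older's inequality gives
$$\sum_{S_t}w_v^\alpha\leqslant\Bigl(\sum_{S_t}w_v\Bigr)^\alpha(\#S_t)^{2/n}\ll(V^*)^\alpha t^{1/n}.$$
Since $w_v^\alpha\leqslant w_v$, the same sum is also $\ll V^*/t$. Use the first bound for $t\leqslant t_0=(V^*)^{2/(n+1)}$ and the second for $t>t_0$. Summing the two geometric progressions, we get
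$$c(P)\ll(V^*)^\alpha t_0^{1/n}+V^*/t_0=2(V^*)^{(n-1)/(n+1)},$$
as required.
\end{pf}

\begin{proof}[Proof of Theorem \ref{few}]
Order the polytopes as in Lemma \ref{order}. Let $\omega$ be heights on the vertices of $C$ whose upper hull gives a pulling triangulation of the above kind, and regard $\omega$ as a lifting.

Let $\xi$ be a tropical root. The linear function $(a,e_i)\mapsto\varphi_i(\xi)-\la\xi,a\ra$ is at least $\omega_i(a)$ at every vertex. Hence the vertices where equality holds span a simplex of the triangulation. This simplex has at least two vertices over each $P_i$, and at most $2n$ vertices in all. So it is a mixed simplex. Thus $\omega$ is generic and has at most $c(P)$ mixed cells. Proposition \ref{induct} completes the proof.
\end{proof}

\subsection{The Exact Order of Growth}

\begin{theor}\label{main}
Let $n\geqslant2$.
\begin{enumerate}
\item For every $V\geqslant1$, the maximum of $R(A)$ over the tuples in $\Z^n$ with $\MV(A)\leqslant V$ is $\asymp V^{(n-1)/(n+1)}$.
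\item For every $d\geqslant1$, the maximum of $R(A)$ over the supports of $n$ polynomials of degree at most $d$ in $n$ variables is $\asymp d^{\,n(n-1)/(n+1)}$.
\item There is a tuple of lattice polytopes in $\R^{2n-1}$, of mixed volume $V=(4n-3)2^{n-2}$, such that every nondegenerate real system with these Newton polytopes has at least $2^{n-2}\geqslant V/(4\log_2V)$ real roots.
\end{enumerate}
\end{theor}

\begin{proof}
If $\MV(A)=0$, then $R(A)=0$. Otherwise, by Remark \ref{perturb}, $R(A)$ does not exceed the value of $R$ on the sets of vertices of the polytopes $\conv A_i$. In Lemma \ref{viro}, each mixed cell contributes at most $2^n$. So Theorem \ref{few} gives
$$R(A)\ll\MV(A)^{(n-1)/(n+1)}$$
for every tuple. This is the upper bound in part 1. It also gives the upper bound in part 2, where $\MV(A)\leqslant d^n$.

For the lower bounds we may assume that $V$ and $d$ are large, since a linear system has $R=1$. The tuple of Theorem \ref{family} has $\MV(A)\ll M^{n+1}$ and $R(A)\gg M^{n-1}$. Taking for $M$ a suitable integer of order $V^{1/(n+1)}$ proves part 1.

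Multiplication by monomials turns the systems of Theorem \ref{ball} into polynomial systems of degree $\ll d$, without changing their roots. Together with Theorem \ref{inv}, this proves part 2.

Part 3 is Theorem \ref{polytopes} applied to Example \ref{cube}. Indeed, $\log_2V>n$, so $2^{n-2}=V/(4n-3)\geqslant V/(4\log_2V)$.
\end{proof}

\end{document}
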